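\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bx}{\mathbf{x}}

\title{Sharp uniform moment bounds for inverse information matrices,\\ with exact tail conditions for ARMA prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Ing proved that the inverse of a normalized information matrix has bounded moments of every fixed order, uniformly over a parameter set. Under weaker assumptions, we show that its $L^q$ norm stays bounded when $q$ grows linearly with the sample size, and we find the critical constant of proportionality. A companion bound is applied to least squares in ARMA models with a compact parameter set and i.i.d.\ innovations of finite variance. For $q>2$, the normalized estimate has bounded $q$th moments if and only if $P(|\eps_1|>x)=O(x^{-1-q/2})$. Akaike's expression for the mean squared prediction error is valid if and only if $P(|\eps_1|>x)=o(x^{-3})$. The earlier proof of this expression required more than 18 moments and a smooth innovation distribution.

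\medskip\noindent
\emph{AMS subject classifications.} Primary 62J02; secondary 62M10, 62F12, 60F25.

\noindent
\emph{Key words.} Information matrix, negative moments, small-ball condition, least squares, final prediction error, heavy tails.
\end{abstract}

\section{Introduction}

Calculating the risk of an estimate or a predictor takes more than a limit distribution. One must also control the rare samples that carry little information about the parameter. For dependent data this is usually done by bounding negative moments of the smallest eigenvalue of an information matrix. This paper determines how far such bounds extend, and what they imply for prediction in time series.

To fix ideas, let
\begin{equation}\label{model}
y_t=g_t(\theta_0)+\eps_t,\qquad t=1,\ldots,n,
\end{equation}
where $g_t$ depends on the past and $\theta_0\in\R^k$ is estimated by least squares. If $g_t$ is nonlinear, the information matrix varies with $\theta$. One is then led to
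\begin{equation}\label{Lambda}
\Lambda_n=\inf_{\theta\in\Theta}\lmin\Bigl(n^{-1}\sum_{t=1}^n\bff_t(\theta)\bff_t(\theta)^\T\Bigr),
\end{equation}
where $\bff_t(\theta)\in\R^r$ is, for instance, $\nabla g_t(\theta)$ or $g_t(\theta)-g_t(\theta_0)$. The main theorem of Chan and Ing \cite[Theorem 2.1]{CI} states that
\begin{equation}\label{CIbound}
\E\Lambda_n^{-q}=O(1)\qquad\text{for each fixed }q\ge1.
\end{equation}
Its principal assumption is that linear forms in $\bff_t(\theta)$, given the past up to time $t-d$, have distribution functions that are H\"older continuous of order $\alpha$. Two questions arise.

The first is how large $q$ can be for a sample of size $n$. Under the assumptions of \cite{CI}, we prove that
\begin{equation}\label{newbound}
\bigl(\E\Lambda_n^{-\kappa n}\bigr)^{1/(\kappa n)}=O(1)
\qquad\text{whenever}\quad 0<\kappa<\frac{\alpha}{d\{2+2k+\alpha(r-1)\}}.
\end{equation}
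We also construct a process that satisfies those assumptions and for which, with any $\kappa$ above this threshold, the expectation is infinite for all large $n$. The results cover much weaker moment assumptions as well, again with the exact threshold.

The second question is what must be assumed about the errors in statistical applications. For an autoregressive moving average (ARMA) model with $p$ coefficients and least squares estimate $\hat\eta_n$, Chan and Ing derived from \eqref{CIbound} the expression
\begin{equation}\label{FPE}
\E\{y_{n+1}-g_{n+1}(\hat\eta_n)\}^2=\sigma^2+\frac{p\sigma^2}{n}+o(n^{-1})
\end{equation}
for the mean squared prediction error (MSPE). This is the basis of the final prediction error criterion of Akaike \cite{Ak}. They assumed a smooth innovation distribution with more than 18 moments, and observed in their Remark 2 that the moment condition seemed hard to relax. Their bound for the $q$th moment of $n^{1/2}(\hat\eta_n-\eta_0)$ needs more than $4q$ moments. We give necessary and sufficient conditions for both conclusions. The critical orders are $3$ and, for $q>2$, $1+q/2$. No smoothness is needed.

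Negative moment bounds for autoregressions were obtained by Findley and Wei \cite{FW} and Ing and Wei \cite{IW}, and for conditionally heteroscedastic errors in \cite{Het}. Chan, Huang and Ing \cite{CHI} carried the analysis of \cite{CI} over to long-memory models; their moment bound retains the smoothness assumption and the requirement of more than $4q$ moments. A separate line of work uses the small-ball method of Koltchinskii and Mendelson \cite{KM}, adapted to martingales by Simchowitz et al.\ \cite{Sim}. For i.i.d.\ vectors, Mourtada \cite{Mou} proved a lower tail bound of the form $(Cx)^{\alpha n/6}$, and hence bounds for negative moments of order proportional to $n$. Tu, Frostig and Soltanolkotabi \cite{TFS} gave related bounds for dependent trajectories. These small-ball results track the dimension $r$, which ours do not, but they concern a single matrix and do not identify the critical order. For nonlinear least squares, including a class of ARMA models, Stamouli, Ziemann and Pappas \cite{SZP} bounded the prediction error on an independent realization up to a constant factor, assuming sub-Gaussian errors. We know of no earlier necessary and sufficient condition for \eqref{FPE}.

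Section \ref{sec2} contains the uniform bounds and their sharpness, followed by an improvement of the regression result \cite[Theorem 2.2]{CI}. Section \ref{sec3} treats ARMA models. The longer arguments for the two sections are given in Appendices \ref{appA} and \ref{appB}. Throughout, $C$ and $c$ are positive constants that do not depend on $n$ and may change from line to line. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_q$ for the $L^q$ norm, $I_A$ for an indicator, and $B_\delta(\theta)$ for an open ball.

\section{Uniform bounds on negative moments of growing order}\label{sec2}

Let $\{\mathcal F_t\}$ be a filtration and let $\Theta$ be a nonempty bounded subset of $\R^k$. The case $k=0$ stands for a single point. For $\theta\in\Theta$, let $\bff_t(\theta)$ be an $\mathcal F_t$-measurable vector in $\R^r$, and define $\Lambda_n$ by \eqref{Lambda}. We use the following conditions.

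\begin{itemize}
\item[(A1)] There are $\tau>0$ and nonnegative random variables $H_t,B_t$ such that, almost surely, for all $\theta,\theta'\in\Theta$ with $\|\theta-\theta'\|<\tau$,
\[
\|\bff_t(\theta)\|\le H_t,\qquad \|\bff_t(\theta)-\bff_t(\theta')\|\le B_t\|\theta-\theta'\|.
\]
\item[(A2)] There are $\gamma_0,\gamma_1>0$ and $K_0\ge1$ such that $\E H_t^{\gamma_0}+\E B_t^{\gamma_1}\le K_0^t$ for all $t\ge1$.
\item[(A3)] There are an integer $d\ge1$ and $\alpha,M>0$ such that, for all $t>d$, $\theta\in\Theta$, $\|\ba\|=1$ and $s>0$,
\[
P\bigl(|\ba^\T\bff_t(\theta)|\le s\mid\mathcal F_{t-d}\bigr)\le Ms^\alpha\quad\text{a.s.}
\]
\end{itemize}

Conditions (C1)--(C4) of \cite{CI} imply these with $\gamma_0=2$ and $\gamma_1=1$. They require in addition that the moments in (A2) be bounded in $t$, and that the bound in (A3) hold for intervals with any center. Here the moments may be of any positive order and may grow exponentially, as they do in explosive autoregressions. Put
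\begin{equation}\label{chi}
\chi=1+\frac{\alpha(r-1)}{\gamma_0}+\frac{k}{\gamma_1}.
\end{equation}

\begin{theorem}\label{thm21}
Assume \textup{(A1)--(A3)}. For $0<\beta<\alpha$, let $\nu_n=\{\beta(\lceil n/d\rceil-r)-k\}/(2\chi)$. There is a constant $C$ such that, whenever $\nu_n>0$,
\begin{equation}\label{tail}
P(\Lambda_n<x)\le C^nx^{\nu_n}\qquad\text{for all }x>0.
\end{equation}
Consequently, $\E\Lambda_n^{-q}<\infty$ for $0<q<\{\alpha(\lceil n/d\rceil-r)-k\}/(2\chi)$, and
\begin{equation}\label{norm}
\limsup_{n\to\infty}\|\Lambda_n^{-1}\|_{\kappa n}<\infty\qquad\text{for every }0<\kappa<\frac{\alpha}{2d\chi}.
\end{equation}
\end{theorem}

\begin{proof}
Let $m=\lceil n/d\rceil-1$, which is positive because $\nu_n>0$. Put $t_i=1+id$ and
\[
\lambda(\theta)=\lmin\Bigl(m^{-1}\sum_{i=1}^m\bff_{t_i}(\theta)\bff_{t_i}(\theta)^\T\Bigr).
\]
Since $t_m\le n\le2md$,
\begin{equation}\label{thin}
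\Lambda_n\ge(2d)^{-1}\inf_{\theta\in\Theta}\lambda(\theta).
\end{equation}
The main step is the following bound at a single point. For $\theta\in\Theta$ and $0<u\le H$,
\begin{equation}\label{key}
P\Bigl(\lambda(\theta)\le u^2,\ \max_{1\le i\le m}\|\bff_{t_i}(\theta)\|\le H\Bigr)\le C^mH^{\beta(r-1)}u^{\beta(m-r+1)},
\end{equation}
where $C$ depends only on $r,M,\alpha$ and $\beta$. It is proved in Appendix \ref{appA} by following a determinant through time. Covering the unit sphere would cost the factor $(H/u)^{r-1}$ in place of $(H/u)^{\beta(r-1)}$, and would miss the threshold when $\alpha<1$ and $r>1$.

Let $0<u\le1\le y$. By (A2) and Markov's inequality, the event
\[
A=\{H_{t_i}\le y^{1/\gamma_0}\text{ and }B_{t_i}\le y^{1/\gamma_1}\text{ for }1\le i\le m\}
\]
satisfies $P(A^c)\le C^n/y$. Choose a net in $\Theta$ of radius $\min(1,\tau/2)uy^{-1/\gamma_1}$ with at most $Cy^{k/\gamma_1}u^{-k}$ points. We have
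\[
\lambda(\theta)^{1/2}=\min_{\|\ba\|=1}\Bigl\{m^{-1}\sum_{i=1}^m(\ba^\T\bff_{t_i}(\theta))^2\Bigr\}^{1/2}.
\]
On $A$, this quantity changes by at most $u$ when $\theta$ is replaced by the nearest net point. Thus $\inf_\theta\lambda(\theta)<u^2$ forces $\lambda\le(2u)^2$ at some net point. Applying \eqref{key} with $2u$ in place of $u$ and $H=2y^{1/\gamma_0}$, we obtain
\begin{align*}
P\bigl(\inf_\theta\lambda(\theta)<u^2\bigr)
&\le C^n\bigl\{y^{-1}+y^{k/\gamma_1+\beta(r-1)/\gamma_0}u^{\beta(m-r+1)-k}\bigr\}\\
&\le C^n\bigl\{y^{-1}+y^{\chi-1}u^{2\chi\nu_n}\bigr\}.
\end{align*}
The choice $y=u^{-2\nu_n}$ gives the bound $2C^nu^{2\nu_n}$, which is trivially valid for $u>1$ as well. With \eqref{thin}, this proves \eqref{tail}.

Finiteness of the moments follows by taking $\beta$ close to $\alpha$. For \eqref{norm}, choose $\beta$ and $\kappa'$ with $\kappa<\kappa'<\beta/(2d\chi)$. For large $n$ we have $\nu_n\ge\kappa'n$, so \eqref{tail} gives $P(\Lambda_n^{-1}>z)\le(C_1/z)^{\nu_n}$ with $C_1$ free of $n$. Integration yields $\E\Lambda_n^{-\kappa n}\le C_1^{\kappa n}\kappa'/(\kappa'-\kappa)$.
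\end{proof}

Taking $\gamma_0=2$ and $\gamma_1=1$ gives \eqref{newbound}, and hence \eqref{CIbound}. The next theorem, proved in Appendix \ref{appA}, shows that $\chi$ cannot be replaced by a smaller number.

\begin{theorem}\label{thm22}
Let $r,d\ge1$ and $k\ge0$ be integers, $0<\alpha\le1$ and $\gamma_0,\gamma_1>0$. There is a process on $\Theta=[0,2]^k$ that satisfies \textup{(A1)},
\begin{equation}\label{bdd}
\sup_t\bigl(\E H_t^{\gamma_0}+\E B_t^{\gamma_1}\bigr)<\infty,
\end{equation}
and $P(\ba^\T\bff_t(\theta)\in\mathcal I\mid\mathcal F_{t-d})\le M|\mathcal I|^\alpha$ for all intervals $\mathcal I$, unit vectors $\ba$, $\theta\in\Theta$ and $t>d$, such that for every $n$,
\[
\E\Lambda_n^{-q}=\infty\qquad\text{whenever }q>\frac{\alpha(\lceil n/d\rceil+r)}{2\chi}.
\]
\end{theorem}

Over this class of processes, the critical order is therefore $\alpha n/(2d\chi)+O(1)$. With $\gamma_0=2$ and $\gamma_1=1$, the example satisfies (C1)--(C4) of \cite{CI}. Those conditions force $\alpha\le1$, so every case of \cite[Theorem 2.1]{CI} is covered.

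Some smoothness is needed for negative moments, since discrete data may give $\Lambda_n=0$ with positive probability. For estimation over a compact set, however, it is enough that $\Lambda_n$ is rarely small. This needs only the following condition.

\begin{itemize}
\item[(A3$'$)] There are an integer $d\ge1$ and $u_0,\pi_0>0$ such that $P(|\ba^\T\bff_t(\theta)|>u_0\mid\mathcal F_{t-d})\ge\pi_0$ a.s.\ for all $t>d$, $\theta\in\Theta$ and $\|\ba\|=1$.
\end{itemize}

The next result is a uniform version of the small-ball argument of \cite{KM,Sim}.

\begin{theorem}\label{thm23}
Under \textup{(A1)}, \eqref{bdd} and \textup{(A3$'$)}, there are $c,C>0$ such that $P(\Lambda_n<c)\le Ce^{-cn}$ for all $n$.
\end{theorem}

\begin{proof}
We may assume $n>d$. Keep the notation $m,t_i,\lambda(\theta)$. For fixed $(\ba,\theta)$, the Azuma--Hoeffding inequality shows that, outside an event of probability at most $\exp(-\pi_0^2m/2)$, at least $\pi_0m/2$ of the numbers $|\ba^\T\bff_{t_i}(\theta)|$ exceed $u_0$.

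Let $L=\exp[\pi_0^2m/\{4(r+k)\}]$. Outside an event of probability at most $CmL^{-\min(\gamma_0,\gamma_1)}$, all $H_{t_i}$ and $B_{t_i}$ are at most $L$. Take nets of radius $\min\{\tau/2,u_0/(4L)\}$ in the unit sphere and in $\Theta$. Their product has at most $CL^{r+k}$ points, and passing to the nearest one changes each $\ba^\T\bff_{t_i}(\theta)$ by at most $u_0/2$. A union bound gives $\inf_\theta\lambda(\theta)\ge\pi_0u_0^2/8$ outside an event of probability at most $Ce^{-cm}$. Now use \eqref{thin}.
\end{proof}

We return to model \eqref{model}. Let $g_t$ be continuous on a compact set $\Theta_1\subset\R^k$ and twice continuously differentiable on a ball $B=B_{\delta_1}(\theta_0)\subset\Theta_1$. Let $\hat\theta_n$ minimize $\sum_{t\le n}\{y_t-g_t(\theta)\}^2$ over $\Theta_1$, and write $\bar g_t(\theta)=g_t(\theta)-g_t(\theta_0)$.

\begin{theorem}\label{thm24}
Let $q>0$ and assume the following.
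\begin{itemize}
\item[\textup{(i)}] The hypotheses of Theorem \ref{thm23} hold for $\bff_t=\nabla g_t(\theta_0)$, with $\Theta$ a single point, and
\[
\E\sup_{\theta\in B}\Bigl\|n^{-1/2}\sum_{t=1}^n\eps_t\nabla g_t(\theta)\Bigr\|^q=O(1).
\]
\item[\textup{(ii)}] For each $0<\delta<\delta_1$, those hypotheses hold for $\bff_t=\bar g_t$ on $\Theta_1\setminus B_\delta(\theta_0)$, and for each $\zeta>0$,
\[
P\Bigl(\sup_{\theta\in\Theta_1\setminus B_\delta(\theta_0)}\Bigl|n^{-1}\sum_{t=1}^n\eps_t\bar g_t(\theta)\Bigr|>\zeta\Bigr)=O(n^{-q/2}).
\]
\item[\textup{(iii)}] For some $\bar M>0$, $P(\sup_{\theta\in B}n^{-1}\sum_{t=1}^n\|\nabla^2g_t(\theta)\|^2>\bar M)=O(n^{-q/2})$.
\end{itemize}
Then $\E\|n^{1/2}(\hat\theta_n-\theta_0)\|^q=O(1)$.
\end{theorem}

These hypotheses follow from those of \cite[Theorem 2.2]{CI}. In the numbering of that paper, the moment bound in (i) follows from Burkholder's inequality at $\theta_0$ and (2.8), the probability bound in (ii) from (2.11), and (iii) from (2.14). Its conditions (2.9), (2.12) and (2.13) can thus be deleted. Its condition (2.10) is needed only at $\theta_0$, with exponent $\max(q,2)$ in place of $4q_1$.

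\begin{proof}[Proof of Theorem \ref{thm24}]
Since $\Theta_1$ is bounded, events of probability $O(n^{-q/2})$ may be discarded. By Theorem \ref{thm23} and (iii), we may assume that the normalized information matrix at $\theta_0$ has smallest eigenvalue at least $c_1>0$, and that the supremum in (iii) is at most $\bar M$. Fix $0<\delta<\min\{\delta_1,(c_1/\bar M)^{1/2}\}$. The definition of $\hat\theta_n$ gives
\begin{equation}\label{basic0}
\sum_{t=1}^n\bar g_t(\hat\theta_n)^2\le2\sum_{t=1}^n\eps_t\bar g_t(\hat\theta_n).
\end{equation}
By Theorem \ref{thm23} and (ii), we may also assume that $n^{-1}\sum\bar g_t^2\ge c_2>0$ and $|n^{-1}\sum\eps_t\bar g_t|\le c_2/3$ outside $B_\delta(\theta_0)$. Then \eqref{basic0} shows that $h=\hat\theta_n-\theta_0$ has $\|h\|<\delta$. Taylor's formula with integral remainder and Minkowski's inequality give
\[
\Bigl\{n^{-1}\sum_{t=1}^n\bar g_t(\hat\theta_n)^2\Bigr\}^{1/2}\ge c_1^{1/2}\|h\|-\tfrac12\bar M^{1/2}\|h\|^2\ge\tfrac12c_1^{1/2}\|h\|.
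\]
The right side of \eqref{basic0} is at most $2\|h\|\sup_B\|\sum\eps_t\nabla g_t\|$. Hence $n^{1/2}\|h\|\le8c_1^{-1}\sup_B\|n^{-1/2}\sum\eps_t\nabla g_t\|$, and (i) completes the proof.
\end{proof}

\section{Applications to ARMA estimation and prediction}\label{sec3}

Let $\eps_1,\eps_2,\ldots$ be i.i.d.\ with mean zero and variance $\sigma^2\in(0,\infty)$. Nothing else is assumed about their distribution, which may be discrete. For $p=p_1+p_2\ge1$ and $\eta=(\eta^{(1)},\ldots,\eta^{(p)})^\T$, put
\[
A_{1,\eta}(z)=1-\sum_{j=1}^{p_1}\eta^{(j)}z^j,\qquad A_{2,\eta}(z)=1-\sum_{j=1}^{p_2}\eta^{(p_1+j)}z^j.
\]
With $\mathsf B$ the backshift operator, the data and the residuals are defined by
\begin{equation}\label{arma}
A_{1,\eta_0}(\mathsf B)y_t=A_{2,\eta_0}(\mathsf B)\eps_t,\qquad A_{2,\eta}(\mathsf B)\eps_t(\eta)=A_{1,\eta}(\mathsf B)y_t,
\end{equation}
where all sequences vanish for $t\le0$. The predictor is $g_t(\eta)=y_t-\eps_t(\eta)$. Throughout this section, $\Pi\subset\R^p$ is compact, $\eta_0$ is an interior point of $\Pi$, and
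\begin{gather}
A_{1,\eta_0}(z)A_{2,\eta}(z)\ne0\quad\text{for }|z|\le1\text{ and }\eta\in\Pi;\label{stable}\\
A_{1,\eta_0}\text{ and }A_{2,\eta_0}\text{ are coprime, and }\deg A_{i,\eta_0}=p_i\text{ for at least one }i.\label{ident}
\end{gather}
These requirements follow from (3.3)--(3.5) of \cite{CI}, where identifiability is imposed at every point of $\Pi$. Let $\hat\eta_n$ be any measurable function of $y_1,\ldots,y_n$ that minimizes $S_n(\eta)=\sum_{t\le n}\eps_t(\eta)^2$ over $\Pi$. Write
\[
h_n=\hat\eta_n-\eta_0,\qquad\Delta_t(\eta)=\eps_t(\eta)-\eps_t,\qquad Z_n=n^{1/2}\Delta_{n+1}(\hat\eta_n).
\]
Since $\eps_{n+1}$ is independent of $Z_n$,
\begin{equation}\label{mspe}
n\bigl[\E\{y_{n+1}-g_{n+1}(\hat\eta_n)\}^2-\sigma^2\bigr]=\E Z_n^2.
\end{equation}

We first factor the distance $\|\eta-\eta_0\|$ out of $\Delta_t(\eta)$. For $v\in\R^p$, define $P_v$ and $c_j(\eta,v)$ by
\[
P_v(z)=A_{1,\eta_0}(z)\sum_{j=1}^{p_2}v^{(p_1+j)}z^j-A_{2,\eta_0}(z)\sum_{j=1}^{p_1}v^{(j)}z^j,\qquad
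\sum_{j\ge1}c_j(\eta,v)z^j=\frac{P_v(z)}{A_{2,\eta}(z)A_{1,\eta_0}(z)}.
\]
Let $\Theta=\Pi\times\{v:\|v\|=1\}$ and $b_j(\eta)=c_j(\eta,\eta-\eta_0)$. For $\theta\in\Theta$, put $f_t(\theta)=\sum_{j\ge1}c_j(\theta)\eps_{t-j}$. Since $P_{\eta-\eta_0}=A_{1,\eta}A_{2,\eta_0}-A_{2,\eta}A_{1,\eta_0}$, \eqref{arma} gives
\begin{equation}\label{factor}
\Delta_t(\eta)=\sum_{j\ge1}b_j(\eta)\eps_{t-j}=\|\eta-\eta_0\|f_t(\eta,v),
\end{equation}
where $v$ is a unit vector with $\eta-\eta_0=\|\eta-\eta_0\|v$. By \eqref{stable}, compactness and Cauchy's estimates, there are $K>0$ and $0<\rho<1$ such that
\begin{equation}\label{decay}
|\partial^\iota b_j|\le K\rho^j,\qquad|\partial^\iota c_j|\le K\rho^j\qquad(0\le|\iota|\le2)
\end{equation}
on fixed neighborhoods of $\Pi$ and $\Theta$, respectively.

Moreover, $P_v\ne0$ when $v\ne0$. Indeed, suppose that $P_v=0$ and, say, $\deg A_{1,\eta_0}=p_1$. By \eqref{ident}, $zA_{1,\eta_0}(z)$ divides $\sum_{j\le p_1}v^{(j)}z^j$, which has smaller degree. This sum is therefore zero, and so $v=0$. The other case is symmetric. The first nonzero coefficient of $P_v$ is one of $c_1,\ldots,c_p$, so by compactness
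\begin{equation}\label{c0}
c_0:=\min_{\theta\in\Theta}\max_{1\le j\le p}|c_j(\theta)|>0.
\end{equation}

\begin{theorem}\label{thm31}
There are $c,C>0$ such that the event $G_n=\{\inf_{\theta\in\Theta}\sum_{t=1}^nf_t(\theta)^2\ge cn\}$ satisfies $P(G_n^c)\le Ce^{-cn}$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm23} with $r=1$, $d=p$ and $\mathcal F_t=\sigma(\eps_i:i<t)$. Put $Y_t=\sum_{j\ge1}\rho^j|\eps_{t-j}|$. By \eqref{decay}, (A1) and \eqref{bdd} hold with $H_t=B_t=CY_t$ and $\gamma_0=\gamma_1=2$. As $\eps_1$ is not constant, there are $u,\pi_0>0$ with $\inf_xP(|\eps_1-x|>u)\ge\pi_0$. Given $\theta$ and $t>p$, choose $j\le p$ with $|c_j(\theta)|\ge c_0$, and condition on all innovations other than $\eps_{t-j}$. This gives (A3$'$) with $u_0=c_0u$.
\end{proof}

Theorem \ref{thm31} reduces the study of $h_n$ to that of sample autocovariances. For $x\in\R^n$ and $1\le t\le n$, put
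\[
T(x)=\sum_{j\ge1}\rho^j\Bigl|\sum_{i=j+1}^nx_ix_{i-j}\Bigr|,\qquad W_t=\sum_{1\le i\le n,\ i\ne t}\rho^{|i-t|}|\eps_i|.
\]
Let $\eps=(\eps_1,\ldots,\eps_n)$, and let $\eps^A$ be this vector with the coordinates in $A$ replaced by zero. Then
\begin{equation}\label{remove}
T(\eps)\le T(\eps^A)+\sum_{t\in A}|\eps_t|W_t.
\end{equation}
Let $\hat\theta=(\hat\eta_n,v)$ with $v$ as in \eqref{factor}, and let $D_n=\sum_{t\le n}f_t(\hat\theta)^2$. The inequality $S_n(\hat\eta_n)\le S_n(\eta_0)$ gives $\|h_n\|D_n\le2|\sum_t\eps_tf_t(\hat\theta)|\le2KT(\eps)$. Since $\Pi$ is bounded,
\begin{equation}\label{basic}
\|h_n\|\le C\min\{1,T(\eps)/D_n\}\quad\text{and}\quad D_n\ge cn\qquad\text{on }G_n.
\end{equation}

We need one moment inequality. Let $q\ge2$ and $j\ne0$, and let $\mathcal J$ be a fixed set of at most $n$ indices with $t,t+j\ge1$ for $t\in\mathcal J$. For a function $w$ of two variables, identified with $w(\eps_1,\eps_2)$ inside norms and expectations,
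\begin{equation}\label{ros}
\Bigl\|\sum_{t\in\mathcal J}w(\eps_t,\eps_{t+j})\Bigr\|_q\le n|\E w|+C_q\bigl(n^{1/2}\|w\|_2+n^{1/q}\|w\|_q\bigr).
\end{equation}
To see this, split $\mathcal J$ according to the parity of $\lfloor t/|j|\rfloor$. The terms in each part are independent, and Rosenthal's inequality \cite{Ros} applies after centering.

Finally, put $\bd_j=\nabla b_j(\eta_0)$ and $\Gamma=\sigma^2\sum_{j\ge1}\bd_j\bd_j^\T$. Since $v^\T\bd_j=c_j(\eta_0,v)$, the matrix $\Gamma$ is positive definite by \eqref{c0}. Inspection of the coefficient of $z$ in $P_v$ shows that
\begin{equation}\label{b1}
b_1(\eta)=\bd_1^\T(\eta-\eta_0),\qquad\bd_1\ne0.
\end{equation}
Let $\mathbf F$ have the law of $\sum_{j\ge1}\bd_j\eps_j$, and let $\mathbf Q\sim N(0,\sigma^2\Gamma^{-1})$ be independent of $\mathbf F$. Then
\begin{equation}\label{weak}
n^{1/2}h_n\Rightarrow\mathbf Q,\qquad Z_n\Rightarrow\mathbf F^\T\mathbf Q,\qquad\E(\mathbf F^\T\mathbf Q)^2=p\sigma^2.
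\end{equation}
The first limit is classical and the second corresponds to \cite[(3.35)]{CI}. Appendix \ref{appB} verifies both under finite variance. We shall use the standard fact that, if nonnegative integrable variables converge in law to an integrable limit, their means converge to the mean of the limit if and only if they are uniformly integrable \cite[Theorems 3.5 and 3.6]{Bil}.

\begin{theorem}\label{thm32}
For $0<q\le2$,
\begin{equation}\label{momconv}
\E\|n^{1/2}(\hat\eta_n-\eta_0)\|^q\to\E\|\mathbf Q\|^q.
\end{equation}
For $q>2$, the left side is bounded if and only if $P(|\eps_1|>x)=O(x^{-1-q/2})$ as $x\to\infty$, and \eqref{momconv} holds if and only if $P(|\eps_1|>x)=o(x^{-1-q/2})$.
\end{theorem}

The proof is in Appendix \ref{appB}. The exponent comes from two consecutive innovations of size $n^{1/2}$, anywhere in the sample, which move the estimate by a constant. For prediction the critical event is different: the last innovation has size $n$, so that it both moves the estimate and multiplies the resulting error.

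\begin{theorem}\label{thm33}
The expression \eqref{FPE} holds if and only if
\begin{equation}\label{three}
x^3P(|\eps_1|>x)\to0\qquad\text{as }x\to\infty.
\end{equation}
In particular, it holds if $\E|\eps_1|^3<\infty$. Furthermore, the MSPE equals $\sigma^2+O(n^{-1})$ if and only if $x^3P(|\eps_1|>x)$ is bounded.
\end{theorem}

\begin{proof}
By \eqref{mspe} and \eqref{weak}, \eqref{FPE} is equivalent to uniform integrability of $\{Z_n^2\}$.

Suppose first that $\E|\eps_1|^a<\infty$ for some $a>2$, as is the case under either tail condition. For each $t\le n$, \eqref{remove} and \eqref{basic} give
\[
\|h_n\|\le C\bigl\{n^{-1}T(\eps^{\{t\}})+(1+W_t)\min(1,|\eps_t|/n)\bigr\}\qquad\text{on }G_n.
\]
By \eqref{factor} and \eqref{decay}, $|Z_n|\le Kn^{1/2}\sum_{t\le n}\rho^{n+1-t}|\eps_t|\,\|h_n\|$. In the $t$th term we use the preceding bound with the same $t$. This yields $|Z_n|\le C\{\mathrm{(I)}+\mathrm{(II)}+\mathrm{(III)}\}$, where
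\begin{align*}
\mathrm{(I)}&=n^{-1/2}\sum_{t=1}^n\rho^{n+1-t}|\eps_t|\,T(\eps^{\{t\}}),\\
\mathrm{(II)}&=n^{1/2}\sum_{t=1}^n\rho^{n+1-t}(1+W_t)|\eps_t|\min(1,|\eps_t|/n),\\
\mathrm{(III)}&=n^{1/2}Y_{n+1}I_{G_n^c}.
\end{align*}
Both $T(\eps^{\{t\}})$ and $W_t$ are independent of $\eps_t$. By \eqref{ros}, $\|T(\eps^{\{t\}})\|_a\le Cn^{1/2}$. Hence (I) is bounded in $L^a$, and its square is uniformly integrable. H\"older's inequality and Theorem \ref{thm31} show that (III) tends to zero in $L^2$. Since $\|W_t\|_2\le C$,
\begin{equation}\label{II}
\begin{split}
\E\mathrm{(II)}^2&\le Cn\E\{\eps_1^2\min(1,\eps_1^2/n^2)\}\\
&=C\Bigl\{\frac4n\int_0^nx^3P(|\eps_1|>x)\,dx+2n\int_n^\infty xP(|\eps_1|>x)\,dx\Bigr\}.
\end{split}
\end{equation}
This is bounded if $x^3P(|\eps_1|>x)$ is bounded, and tends to zero under \eqref{three}. Both sufficiency assertions follow.

For the converses, we show in Appendix \ref{appB}, assuming only finite variance, that there are $\delta,c>0$ such that for all large $n$,
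\begin{equation}\label{lower}
P(|Z_n|\ge cn^{3/2})\ge cP(\delta n<|\eps_1|\le2\delta n).
\end{equation}
It follows that
\[
n^3P(\delta n<|\eps_1|\le2\delta n)\le C\E\bigl(Z_n^2I_{\{|Z_n|\ge cn^{3/2}\}}\bigr).
\]
The right side is bounded if $\E Z_n^2$ is bounded, and tends to zero if $\{Z_n^2\}$ is uniformly integrable. Taking $n=2^j$ and summing over $j\ge i$ shows that $P(|\eps_1|>\delta2^i)$ is $O(2^{-3i})$ or $o(2^{-3i})$, respectively. Monotonicity of the tail completes the proof.
\end{proof}

\begin{remark}
The proof also gives the order of the excess MSPE for heavier tails. If $P(|\eps_1|>x)\sim c_*x^{-b}$ with $c_*>0$ and $2<b<3$, then \eqref{II} and \eqref{lower} show that the MSPE exceeds $\sigma^2$ by a term of exact order $n^{2-b}$. This dominates Akaike's correction $p\sigma^2/n$, although the mean squared error of $\hat\eta_n$ has its usual asymptotic form by Theorem \ref{thm32}.
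\end{remark}

\begin{remark}
Theorem 3.3 of \cite{CI} allows independent innovations with mean zero and common variance but different distributions. The boundedness assertion of Theorem \ref{thm32} remains true in that setting if $q>2$ and $\sup_tP(|\eps_t|>x)=O(x^{-1-q/2})$. Indeed, a moment of order greater than 2 is then uniformly bounded, so the Paley--Zygmund inequality gives $\inf_{t,x}P(|\eps_t-x|>\sigma/2)>0$. Thus Theorem \ref{thm31} holds. The upper bound in Appendix \ref{appB} is unchanged once each term on the right of \eqref{ros} is replaced by its maximum over $t$.
\end{remark}

The boundedness of $\Pi$, which is also assumed in \cite{CI}, enters through the minimum in \eqref{basic}. We make no claim that the same exponents apply to unconstrained least squares or to the long-memory models of \cite{CHI}.

\appendix
\section{Proofs of (\ref{key}) and Theorem \ref{thm22}}\label{appA}

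\begin{proof}[Proof of \eqref{key}]
Write $\bx_i=\bff_{t_i}(\theta)$ and $\mathcal H_i=\mathcal F_{1+id}$. The rank-one determinant identity used below is familiar from Lai and Wei \cite{LW}. We apply it to the discounted matrices
\[
V_0=u^2\mathbf I_r,\qquad V_i=\tfrac12(V_{i-1}+\bx_i\bx_i^\T),\quad1\le i\le m.
\]
Let $\lambda_i=\lmin(V_i)>0$, let $\ba_i$ be a corresponding $\mathcal H_i$-measurable unit eigenvector, and put $\xi_i=\ba_{i-1}^\T\bx_i$. Then
\begin{equation}\label{det}
\frac{\det V_i}{\det V_{i-1}}=2^{-r}(1+\bx_i^\T V_{i-1}^{-1}\bx_i)\ge2^{-r}\frac{\xi_i^2}{\lambda_{i-1}}.
\end{equation}
Summing the recursion gives
\[
\sum_{i=0}^mV_i=2V_0+\sum_{i=1}^m\bx_i\bx_i^\T-V_m.
\]
Now work on the event in \eqref{key}. Superadditivity of $\lmin$ shows that $\sum_{i=0}^m\lambda_i\le(m+2)u^2$. By the arithmetic--geometric mean inequality, $\prod_{i=0}^m\lambda_i\le eu^{2(m+1)}$. Induction gives $\|V_m\|\le H^2$, so $\det V_m\le\lambda_mH^{2(r-1)}$. Multiplying the inequalities \eqref{det}, we obtain
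\begin{equation}\label{prod}
\prod_{i=1}^m\xi_i^2\le2^{rm}u^{-2r}H^{2(r-1)}\prod_{i=0}^m\lambda_i\le e\,2^{rm}H^{2(r-1)}u^{2(m-r+1)}.
\end{equation}

It remains to bound the probability of \eqref{prod}. Take a regular conditional distribution of $\bx_i$ given $\mathcal H_{i-1}$. Almost surely, it satisfies the bound in (A3) simultaneously for a countable dense set of pairs $(\ba,s)$. The probability of $\{|\ba^\T\bx_i|<s\}$ is lower semicontinuous in $(\ba,s)$, so it is at most $Ms^\alpha$ for all pairs. In particular we may take $\ba=\ba_{i-1}$. Hence
\[
\E(|\xi_i|^{-\beta}\mid\mathcal H_{i-1})\le1+\int_1^\infty Mz^{-\alpha/\beta}\,dz=1+\frac{M\beta}{\alpha-\beta}=:M_\beta.
\]
Successive conditioning gives $\E\prod_{i=1}^m|\xi_i|^{-\beta}\le M_\beta^m$. By Markov's inequality and \eqref{prod}, the probability in \eqref{key} is at most
\[
M_\beta^m(e\,2^{rm})^{\beta/2}H^{\beta(r-1)}u^{\beta(m-r+1)}.\qedhere
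\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm22}]
We first take $d=1$. On a rare event, the process will be nearly degenerate at one parameter value and in one direction. Both are revealed so gradually that the conditional distributions remain smooth.

\emph{Construction.} Let $N=2^j$ with probability proportional to $j^{-2}$, for $j\ge j_0$. Put
\[
\ell=N^{1/\gamma_1},\qquad b=N^{(r-1)/\gamma_0},\qquad u=N^{-\chi/\alpha},
\]
so that
\begin{equation}\label{balance}
(ub)^\alpha=N^{-1}\ell^{-k}.
\end{equation}
Choose $j_0$ so large that $\ell\ge2$, $2u\sqrt r\le1$, and $b\ge2$ if $r\ge2$. Given $N$, take the following independent variables: $J_0$, Bernoulli with mean $N^{-r}$; and, for $t\ge1$, $J_t$, Bernoulli with mean $N^{-1}$, together with $U_t$, $\mathbf V_t$ and $\mathbf R_t$, uniform on $[0,1]$, $[0,1]^k$ and $[1,2]^r$, respectively. Let $\mathcal F_t$ be generated by $N$ and the variables with index at most $t$. Put $\bar J_t=J_0J_1\cdots J_t$, so that $P(\bar J_t=1\mid N)=N^{-t-r}$.

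Define
\[
\theta_t=\sum_{s=1}^t\ell^{1-s}\mathbf V_s,\qquad\psi_t(\theta)=u+\min\{1,(\ell^t|\theta-\theta_t|_\infty-2)_+\},
\]
where $|\cdot|_\infty$ is the maximum norm. If $k=0$, set $\psi_t=u$. The limit $\theta_\infty$ lies in $\Theta$ and $|\theta_\infty-\theta_t|_\infty\le2\ell^{-t}$. Hence $\psi_t(\theta_\infty)=u$ for all $t$.

If $r\ge2$, set $x_{0,i}=0$ and $w_{0,i}=1$ for $1\le i<r$. At time $t$, update only the coordinate $i\equiv t\pmod{r-1}$, by
\[
x_{t,i}=x_{t-1,i}+uU_t/w_{t-1,i},\qquad w_{t,i}=bw_{t-1,i}.
\]
The limits $x_{\infty,i}$ exist, and
\begin{equation}\label{xw}
0\le x_{\infty,i}-x_{t,i}\le2u/w_{t,i},\qquad1\le w_{t,i}\le N^{(t+r)/\gamma_0},\qquad\sum_{i<r}x_{t,i}^2\le1.
\end{equation}
With $\be_i$ the coordinate vectors, let $\bff_t(\theta)=\mathbf R_t$ if $\bar J_t=0$, and
\[
\bff_t(\theta)=\sum_{i<r}w_{t,i}R_{t,i}(\be_i-x_{t,i}\be_r)+\psi_t(\theta)R_{t,r}\be_r\qquad\text{if }\bar J_t=1.
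\]
Then (A1) holds with $H_t=C(1+\bar J_tN^{(t+r)/\gamma_0})$ and $B_t=2\bar J_t\ell^t$. These variables satisfy \eqref{bdd}.

\emph{Conditional distributions.} Fix $\theta$, a unit vector $\ba$ and an interval $\mathcal I$ of length $s\le1$, and condition on $\mathcal F_{t-1}$. Let
\[
A=\{\bar J_t=1,\ \psi_t(\theta)<1,\ |a_r|>1/2\}.
\]
This event does not depend on $(U_t,\mathbf R_t)$. On $A^c$, the variable $\ba^\T\bff_t(\theta)$ is a linear form in $\mathbf R_t$ with a coefficient of modulus at least $1/(3\sqrt r)$. This is clear if $\bar J_t=0$, or if $|a_r|>1/2$ and $\psi_t(\theta)\ge1$. If $\bar J_t=1$ and $|a_r|\le1/2$, it follows from \eqref{xw}, because $(a_i-a_rx_{t,i})_{i<r}$ has norm at least $(\sqrt3-1)/2>1/3$. So $A^c$ contributes at most $3\sqrt r\,s$ to the probability of $\{\ba^\T\bff_t(\theta)\in\mathcal I\}$.

The inequality $\psi_t(\theta)<1$ implies $|\theta-\theta_t|_\infty<3\ell^{-t}$, while $\theta_t$ is conditionally uniform on a cube of side $\ell^{1-t}$. By \eqref{balance},
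\[
P(A\mid\mathcal F_{t-1})\le N^{-1}(6/\ell)^k=6^k(ub)^\alpha.
\]
On $A$, if $r\ge2$, the variable $\ba^\T\bff_t(\theta)$ is affine in $U_t$ with slope of modulus at least $ub/2$. If $r=1$, then $b=1$ and the same holds with $R_{t,1}$ in place of $U_t$. So $A$ contributes at most
\[
6^k(ub)^\alpha\min\{1,2s/(ub)\}\le6^k(2s)^\alpha.
\]
As $\alpha\le1$, the total is at most $Ms^\alpha$ for a constant $M\ge1$. This bound is trivial for $s>1$.

\emph{Divergence.} Let $\ba_*=(x_{\infty,1},\ldots,x_{\infty,r-1},1)^\T$, so that $\|\ba_*\|\ge1$. If $\bar J_n=1$, then \eqref{xw} gives $|\ba_*^\T\bff_t(\theta_\infty)|\le4ru$ for all $t\le n$, and hence $\Lambda_n\le(4ru)^2$. Therefore
\[
\E\Lambda_n^{-q}\ge c(4r)^{-2q}\sum_{j\ge j_0}j^{-2}2^{j(2q\chi/\alpha-n-r)},
\]
which is infinite when $q>\alpha(n+r)/(2\chi)$.

For general $d$, use the process $\bff_{\lceil t/d\rceil}$ and the filtration $\mathcal F_{\lceil t/d\rceil}$. The hypotheses are preserved, and the last argument applies with $\lceil n/d\rceil$ in place of $n$.
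\end{proof}

\section{Proofs of (\ref{weak}), (\ref{lower}) and Theorem \ref{thm32}}\label{appB}

In this appendix, put
\[
\mathbf X_t=\sum_{j\ge1}\bd_j\eps_{t-j},\qquad\mathbf M_n=\sum_{t=1}^n\eps_t\mathbf X_t=\tfrac12\nabla S_n(\eta_0),\qquad\Psi(\eta)=\sigma^2\sum_{j\ge1}b_j(\eta)^2.
\]
Recall that $Y_t=\sum_{j\ge1}\rho^j|\eps_{t-j}|$. For $\eta=\eta_0+h\in\Pi$, \eqref{factor}--\eqref{c0} give
\begin{equation}\label{global}
\Psi(\eta)\ge\sigma^2c_0^2\|h\|^2,\qquad|\Delta_t(\eta)|\le K\|h\|Y_t.
\end{equation}
For $h$ near zero they also give, with nonrandom implied constants,
\begin{equation}\label{local}
\Psi(\eta)=h^\T\Gamma h+O(\|h\|^3),\qquad\Delta_t(\eta)=\mathbf X_t^\T h+O(\|h\|^2Y_t).
\end{equation}
With $b_0=1$, we have $n^{-1}S_n=\sum_{i,j\ge0}b_ib_j\hat\gamma_{ij}$, where $\hat\gamma_{ij}=n^{-1}\sum_{t\le n}\eps_{t-i}\eps_{t-j}$. Here $\E|\hat\gamma_{ij}|\le\sigma^2$, and $\hat\gamma_{ij}\to\sigma^2I_{\{i=j\}}$ in $L^1$ for fixed $i,j$. By \eqref{decay} and dominated convergence,
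\begin{equation}\label{ulln}
\E\sup_{\eta\in\Pi}\bigl|\partial^\iota\{n^{-1}S_n(\eta)-\sigma^2-\Psi(\eta)\}\bigr|\to0\qquad(0\le|\iota|\le2).
\end{equation}

\begin{proof}[Proof of \eqref{weak}]
Theorem \ref{thm31}, \eqref{basic} and \eqref{ros} with $q=2$ give $h_n=O_p(n^{-1/2})$. Thus $\nabla S_n(\hat\eta_n)=0$ with probability tending to one. Since $\nabla^2\Psi(\eta_0)=2\Gamma$, \eqref{ulln} and \eqref{local} imply
\[
n^{1/2}h_n=-\Gamma^{-1}n^{-1/2}\mathbf M_n+o_p(1),\qquad Z_n=\mathbf X_{n+1}^\T n^{1/2}h_n+o_p(1).
\]
Replacing $\mathbf X_t$ by its stationary version changes $\mathbf M_n$ by a term bounded in $L^2$. The central limit theorem for stationary ergodic martingale differences therefore gives $n^{-1/2}\mathbf M_n\Rightarrow N(0,\sigma^2\Gamma)$. With $l=\lfloor n^{1/2}\rfloor$, the vectors $n^{-1/2}\mathbf M_n$ and $\mathbf X_{n+1}$ differ by $o(1)$ in $L^2$ from $n^{-1/2}\mathbf M_{n-l}$ and $\sum_{j\le l}\bd_j\eps_{n+1-j}$, which are independent. This proves both limits. Finally, $\E(\mathbf F^\T\mathbf Q)^2=\operatorname{tr}(\Gamma\sigma^2\Gamma^{-1})=p\sigma^2$.
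\end{proof}

\begin{proof}[Proof of \eqref{lower}]
With $x=\eps_n/n$, the estimate minimizes
\begin{equation}\label{crit}
n^{-1}\{S_n(\eta)-S_n(\eta_0)\}=R_n(\eta)+2x\Delta_n(\eta),
\end{equation}
where $R_n(\eta)=n^{-1}\{S_{n-1}(\eta)-S_{n-1}(\eta_0)+\Delta_n(\eta)^2\}$. Neither $R_n$ nor $\Delta_n$ involves $\eps_n$. By \eqref{global} and \eqref{ulln}, $\sup_\Pi|R_n-\Psi|\to0$ in probability.

The variables $\bd_1^\T\Gamma^{-1}\mathbf X_n$ converge in law to $\bd_1^\T\Gamma^{-1}\mathbf F$, whose variance $\bd_1^\T\Gamma^{-1}\bd_1$ is positive. Also, $\E Y_n$ is bounded. We may therefore fix $L$ such that, for every $\delta>0$, the events
\[
E_n=\Bigl\{Y_n\le L,\ |\bd_1^\T\Gamma^{-1}\mathbf X_n|>1/L,\ \sup_\Pi|R_n-\Psi|\le\delta^3\Bigr\}
\]
satisfy $\liminf_nP(E_n)>0$. Each $E_n$ is independent of $\eps_n$.

Suppose that $E_n$ occurs and $\delta<|x|\le2\delta$, where $\delta\le1$. The constants below may depend on $L$ but not on $\delta$. Since \eqref{crit} is nonpositive at $\hat\eta_n$, \eqref{global} gives
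\[
\sigma^2c_0^2\|h_n\|^2\le\delta^3+4KL\delta\|h_n\|.
\]
Hence $\|h_n\|\le C_1\delta$. After enlarging $C_1$, the vector $h_*=-x\Gamma^{-1}\mathbf X_n$ also has norm at most $C_1\delta$. For small $\delta$, the closed ball of radius $C_1\delta$ about $\eta_0$ lies in $\Pi$. On this ball, by \eqref{local}, the criterion \eqref{crit} equals
\[
h^\T\Gamma h+2x\mathbf X_n^\T h+O(\delta^3)=(h-h_*)^\T\Gamma(h-h_*)-h_*^\T\Gamma h_*+O(\delta^3).
\]
Comparing its values at $h_n$ and $h_*$ yields $\|h_n-h_*\|\le C\delta^{3/2}$. By \eqref{b1},
\[
|b_1(\hat\eta_n)|\ge|\bd_1^\T h_*|-C\delta^{3/2}\ge\delta/L-C\delta^{3/2}\ge\delta/(2L),
\]
once $\delta$ is fixed small enough. Consequently,
\[
|\Delta_{n+1}(\hat\eta_n)|\ge|b_1(\hat\eta_n)\eps_n|-KY_n\ge\delta^2n/(2L)-KL.
\]
This holds on an event of probability $P(E_n)P(\delta n<|\eps_1|\le2\delta n)$, which proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm32}]
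\emph{The case $q\le2$.} Let $w(x,y)=xy$ and
\[
w^L(x,y)=xyI_{\{|xy|\le L\}}-\E(\eps_1\eps_2I_{\{|\eps_1\eps_2|\le L\}}),
\]
so that $\|w-w^L\|_2\to0$ as $L\to\infty$. Split each product in $T(\eps)$ as $w^L+(w-w^L)$. By \eqref{ros}, $n^{-1/2}T(\eps)$ is at most the sum of two variables. For fixed $L$, the first is bounded in every $L^a$. The second has $L^2$ norm at most $C\|w-w^L\|_2$. Hence $n^{-1}T(\eps)^2$ is uniformly integrable. By \eqref{basic} and Theorem \ref{thm31}, so is $n\|h_n\|^2$, and \eqref{momconv} follows from \eqref{weak}.

\emph{Sufficiency for $q>2$.} Put $s=1+q/2$, so that $2<s<q$. Assume that $P(|\eps_1|>x)\le Cx^{-s}$ for all $x>0$. Let $A=\{t\le n:|\eps_t|>n^{1/2}\}$. We claim that, on $G_n$,
\begin{equation}\label{self}
\min(1,|\eps_t|W_t/D_n)\le C\min(1,n^{-1/2}W_t)\qquad\text{for }t\in A,\ t\le n-p.
\end{equation}
By \eqref{c0}, there is $j\le p$ with $|c_j(\hat\theta)|\ge c_0$. Then \eqref{decay} gives
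\[
D_n^{1/2}\ge|f_{t+j}(\hat\theta)|\ge c_0|\eps_t|-K\rho^{-p}W_t.
\]
If $K\rho^{-p}W_t\le c_0|\eps_t|/2$, it follows that $|\eps_t|W_t/D_n\le CW_t/|\eps_t|\le Cn^{-1/2}W_t$. Otherwise $n^{-1/2}W_t$ is bounded below by a positive constant. In both cases \eqref{self} holds.

Combining \eqref{remove}, \eqref{basic} and \eqref{self}, we get
\begin{equation}\label{split}
n^{1/2}\|h_n\|\le C\bigl(\Sigma_1+\Sigma_2+\Sigma_3+n^{1/2}I_{G_n^c}\bigr),
\end{equation}
where
\[
\Sigma_1=n^{-1/2}T(\eps^A),\qquad\Sigma_2=\sum_{t\in A}\min(n^{1/2},W_t),\qquad\Sigma_3=\sum_{n-p<t\le n}\min(n^{1/2},n^{-1/2}|\eps_t|W_t).
\]
The last term in \eqref{split} tends to zero in $L^q$. So does $\Sigma_3$: for any $a\in(q/2,s)$, the $q$th moment of each of its $p$ terms is at most $n^{q/2-a}\E|\eps_t|^a\E W_t^a=o(1)$.

For $j\ne0$, put $w_j(x,y)=I_{\{|x|>n^{1/2}\}}\min(n^{1/2},\rho^{|j|}|y|)$. Then $\Sigma_2\le\sum_{j\ne0}\sum_tw_j(\eps_t,\eps_{t+j})$, where the inner sum is over $1\le t,t+j\le n$. With $\pi_n=P(|\eps_1|>n^{1/2})$, we have
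\[
n\E w_j\le\sigma\rho^{|j|}n\pi_n,\qquad n\E w_j^2\le\sigma^2\rho^{2|j|}n\pi_n,\qquad
n\E w_j^q\le C\rho^{s|j|}n^{1+(q-s)/2}\pi_n.
\]
Here $n\pi_n\to0$ and $1+(q-s)/2=s/2$. By \eqref{ros},
\begin{equation}\label{S2}
\|\Sigma_2\|_q\le C(n^{s/2}\pi_n)^{1/q}+o(1).
\end{equation}

The products in $\Sigma_1$ are given by $\tilde w(x,y)=xyI_{\{|x|\le n^{1/2},\,|y|\le n^{1/2}\}}$. Since $\E\eps_1=0$, we have $|\E\tilde w|\le\sigma^4/n$. Also $\|\tilde w-w\|_2\to0$, and $n^{1/q-1/2}\|\tilde w\|_q=\mu_n^{2/q}$, where
\[
\mu_n=n^{-(q-s)/2}\E\bigl(|\eps_1|^qI_{\{|\eps_1|\le n^{1/2}\}}\bigr)\le n^{-(q-s)/2}\int_0^{n^{1/2}}qx^{q-1}P(|\eps_1|>x)\,dx.
\]
Split $\tilde w$ as $w^L+(\tilde w-w^L)$ and apply \eqref{ros}. This gives $\Sigma_1\le\Sigma_1'+\Sigma_1''$, where, for fixed $L$, $\Sigma_1'$ is bounded in $L^{2q}$ and
\begin{equation}\label{S1}
\|\Sigma_1''\|_q\le C\bigl(\|w-w^L\|_2+\mu_n^{2/q}\bigr)+o(1),
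\end{equation}
with $C$ independent of $L$.

Both $n^{s/2}\pi_n$ and $\mu_n$ are bounded, so \eqref{split}--\eqref{S1} prove the moment bound. If the tail is $o(x^{-s})$, both tend to zero. Letting $n\to\infty$ and then $L\to\infty$ shows in that case that $\|n^{1/2}h_n\|^q$ is uniformly integrable, and \eqref{momconv} follows.

\emph{Necessity for $q>2$.} By \eqref{decay} and Young's convolution inequality, $\|\nabla S_n\|$ and $\|\nabla^2S_n\|$ are at most $C\sum_{t\le n}\eps_t^2$ on $\Pi$. Fix an open ball about $\eta_0$ contained in $\Pi$. If $\hat\eta_n$ lies in this ball, then $\nabla S_n(\hat\eta_n)=0$, and the Hessian bound gives
\begin{equation}\label{score}
\|\mathbf M_n\|\le C\|h_n\|\sum_{t=1}^n\eps_t^2.
\end{equation}
Otherwise $\|h_n\|$ is bounded below, and \eqref{score} follows from the gradient bound.

For $2\le t\le n$, let $E_{n,t}$ be the event that $|\eps_{t-1}|$ and $|\eps_t|$ both lie in $(n^{1/2},2n^{1/2}]$ and that
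\begin{equation}\label{rest}
\max_{i\le n,\ i\ne t-1,t}|\eps_i|\le n^{1/2},\qquad\sum_{i\le n,\ i\ne t-1,t}\eps_i^2\le2\sigma^2n,\qquad\|\mathbf M_n-\bd_1\eps_{t-1}\eps_t\|\le\tfrac12\|\bd_1\|n.
\end{equation}
For fixed $n$ these events are disjoint. On each of them, $\|\mathbf M_n\|\ge\|\bd_1\|n/2$ and $\sum_{i\le n}\eps_i^2\le(8+2\sigma^2)n$. Hence $\|h_n\|\ge c$ by \eqref{score}.

Condition on values of $\eps_{t-1}$ and $\eps_t$ in the stated range. The first two requirements in \eqref{rest} hold with probability tending to one, because the variance is finite. For the third, write $\mathbf M_n=\sum_{1\le i<l\le n}\bd_{l-i}\eps_i\eps_l$. The terms with no index in $\{t-1,t\}$ have a sum with second moment $O(n)$. Those with exactly one such index make up two linear forms in the other innovations, each of conditional second moment $O(n)$. By Chebyshev's inequality, the third requirement fails with conditional probability $O(n^{-1})$. These bounds are uniform in $t$ and in the conditioning values. Thus, for large $n$,
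\[
P(\|h_n\|\ge c)\ge\tfrac12(n-1)P(n^{1/2}<|\eps_1|\le2n^{1/2})^2,
\]
and so
\[
\bigl\{n^{s/2}P(n^{1/2}<|\eps_1|\le2n^{1/2})\bigr\}^2\le C\E\bigl(\|n^{1/2}h_n\|^qI_{\{\|n^{1/2}h_n\|\ge cn^{1/2}\}}\bigr).
\]
The right side is bounded if the $q$th moments are bounded. Under \eqref{momconv} it tends to zero, by uniform integrability. Taking $n=4^j$ and summing over $j\ge i$ shows that $P(|\eps_1|>2^i)$ is $O(2^{-is})$ or $o(2^{-is})$, respectively. This completes the proof.
\end{proof}

\end{document}
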